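\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Ca}{{\mathcal C}}
\newcommand{\sO}{\widetilde{O}}

\begin{document}

\title{Integral bases in softly linear time in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
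We give a deterministic algorithm which computes a triangular integral basis
of a number field, or of a function field of one variable over a perfect field.
Given the radical of the index, its running time is softly linear in the size of
the input and the output. An almost linear bound was known for function fields
whose characteristic is zero or exceeds the degree. In the remaining cases, the
best bound, due to Poteaux and Weimann, contains a term which is quadratic in
the size of the index. We remove this term. In particular, a plane curve of
degree $n$, monic and separable in one variable, can be normalized with
$\sO(n^3)$ field operations in every characteristic. The main new tool is a
Newton type iteration for key polynomials which works under wild ramification.
In positive characteristic, it extracts approximate roots by means of the
Cartier operator.
\end{abstract}

\keywords{Normalization, integral basis, key polynomial, wild ramification,
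Cartier operator, complexity}

\maketitle

\section{Introduction}

Let $R$ be either $\Z$ or the polynomial ring $k[X]$ over a perfect field $k$.
Let $f\in R[Y]$ be monic of degree $n\geq2$ with non-zero discriminant, and let
\[
A=R[y]=R[Y]/\langle f\rangle .
\]
The normalization $\overline A$ is a free $R$-module of rank $n$.

\begin{definition}
A \emph{triangular integral basis} is an $R$-basis of $\overline A$ of type
\[
\left\{1,\frac{g_1(y)}{a_1},\dots,\frac{g_{n-1}(y)}{a_{n-1}}\right\},
\]
with $g_i\in R[Y]$ monic of degree $i$ and $a_1\mid\dots\mid a_{n-1}$ in $R$.
The \emph{index} of $f$ is $D=a_1\cdots a_{n-1}$. Its square divides the
discriminant of $f$.
\end{definition}

The \emph{height} $h(a)$ of a non-zero $a\in R$ is $\log_2|a|$ or $\deg a$,
respectively, and $h(f)$ is one more than the largest height of a coefficient of
$f$. An \emph{operation} is a bit operation on a random access machine if
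$R=\Z$. If $R=k[X]$, it is an arithmetic operation, a zero test, or, in
characteristic $p\leq n$, the extraction of a $p$th root in $k$. The symbol
$\sO$ hides logarithmic factors.

\begin{remark}\label{rem:size}
We reduce $g_i$ modulo $a_i$; if $a_i=1$, then $g_i=Y^i$ is not written out. In
dense representation, the basis has size $\sum_i i\,h(a_i)$. As the $h(a_i)$ are
non-decreasing, this lies between $\frac{n-1}2h(D)$ and $n\,h(D)$.
\end{remark}

For curves in characteristic zero, \citet{vH} and \citet{BDLP} compute integral
bases from Puiseux expansions, the latter authors combining them with
localization and Hensel lifting. \citet{Abelard} showed that a variant of the
second method needs $\sO(n^2\deg\operatorname{disc}f)$ operations, apart from
univariate factorizations. Another line of work replaces Puiseux expansions by
key polynomials. It rests on the OM algorithm (see \citet{MacLane},
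\citet{Okutsu}, \citet{GMN}) and on the MaxMin algorithm of \citet{Stainsby}.
The best bounds known to us are those of \citet[Theorem 1]{PW24}. Given the
square-free factorization of $D$, and up to factors of subpolynomial growth,
they need
\begin{itemize}
\item $n\,h(D)$ operations if $R=k[X]$ and $\operatorname{char}k$ is zero or
larger than $n$,
\item $n\,h(D)+h(D)^2$ operations if $R=\Z$, or if $0<\operatorname{char}k\leq n$.
\end{itemize}
They point out that the quadratic term is caused solely by the OM algorithm in
small residue characteristic. The fast local factorization algorithms of
\citet{PW22} and \citet{HL25} also reach almost linear time only under a
hypothesis on the characteristic. We obtain a softly linear bound in all cases.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm which, given $f$ and a square-free $\Pi\in R$
divisible by all prime factors of $D$, computes a triangular integral basis with
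\[
\sO\big(n\,(h(f)+h(\Pi)+h(D))\big)
\]
operations.
\end{theorem}

If $\Pi$ is the radical of $D$, this is the dense size of input and output, so
the bound is optimal up to logarithmic factors. For $R=\Z$, finding $\overline A$
without such information is equivalent to finding the largest square-free divisor
of an integer (see \citet{BL}). For curves, no extra input is needed:

\begin{corollary}\label{cor:curves}
If $R=k[X]$, a triangular integral basis can be computed from $f$ alone with
$\sO(n^2(\deg_Xf+1))$ operations.
\end{corollary}

For curves of total degree $n$ in small characteristic, this lowers the exponent
of $n$ from $4$ to $3$. The difficulty is already visible in degree two.

\begin{example}
Let $\operatorname{char}k=2$, let $a\in k[X]$, and let
$f=(Y-a)^2+X^N(Y-a)+X^{2N+1}$. At $X=0$, the integral basis is
$\{1,(y-a)/X^N\}$. The OM algorithm finds $a$ one term at a time, and we cannot
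complete the square to do better. Suppose, however, that $a'=a+b$, where $b$ has
order $\gamma<N$. Then $f(a')=b^2+X^Nb+X^{2N+1}$. The square root of the even
part of $f(a')$ agrees with $b$ up to order $(N+\gamma)/2$. So one step halves
the number of unknown terms.
\end{example}

Our method extends this observation to key polynomials of any degree. If $q$ is
the power of the characteristic dividing the multiplicity at hand, the distance
to the optimum shrinks by a factor $1-1/q$ per step. Over $\Z_p$, a Tschirnhaus
step takes the place of the root. It loses some precision, which ordinary OM
steps recover. In either case the number of steps is softly linear in the number
of roots of $f$ concerned, and this turns out to be sufficient.

The paper is organized as follows. Sections \ref{sec:val} and \ref{sec:stages}
review integrality and a version of MacLane's theory in which residue fields are
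replaced by products of fields, as in dynamic evaluation \citep{DDD}. In Section
\ref{sec:trees}, we read off an integral basis from a tree of key polynomials.
This is a recursive form of MaxMin, for which we give a short proof. Section
\ref{sec:arith} treats residual computations, and Section \ref{sec:optimal}
contains the new iteration. In Section \ref{sec:algo}, we assemble the local
algorithm and bound its cost. In Section \ref{sec:global}, we pass to the global
result by the directed evaluation of \citet{HL20}. Our results are theoretical:
we have not implemented the algorithm, and we do not consider coefficient growth
in $k$.

\section{Valuations and Integrality}\label{sec:val}

Until Section \ref{sec:global}, we fix a prime $\pi\in R$. Let $\OO$ be the
completion of $R$ at $\pi$, $K$ its quotient field, $\Bbbk$ its residue field,
and $v$ the valuation on $\overline K$ with $v(\pi)=1$.

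\subsection{Cost}
Elements of $K$ are truncated and stored as $\pi^ja$ with $a\in R$. One unit of
\emph{cost} stands for $\sO(h(\pi))$ operations. For polynomials of degree at
most $r$ with coefficients of $N$ digits, multiplication, division by a monic
$\phi\in\OO[Y]$, and $\phi$-adic expansion cost $\sO(rN)$ (see \citet{GG}). We
assume that $f\bmod\pi^N$ is available at cost $\sO(nN)$; Section
\ref{sec:global} takes care of this.

\subsection{Index and Volume}
A \emph{norm} on a $K$-vector space is a function $\mu$ with values in
$\Q\cup\{\infty\}$, infinite only at $0$, such that $\mu(cg)=v(c)+\mu(g)$ and
$\mu(g+g')\geq\min\{\mu(g),\mu(g')\}$. A basis $(b_i)$ is \emph{orthogonal} if
$\mu(\sum c_ib_i)=\min\mu(c_ib_i)$ for all $c_i\in K$. Since $K$ is complete,
any two norms on a space of finite dimension differ by a bounded amount.

Let $P\in\OO[Y]$ be monic and square-free. Then
$w_P(g)=\min_{P(\theta)=0}v(g(\theta))$ is a norm on $K[Y]/\langle P\rangle$, and
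$\{w_P\geq0\}$ is the normalization of $\OO[Y]/\langle P\rangle$. Let $\ind(P)$
be the colength of $\OO[Y]/\langle P\rangle$ in its normalization, so that
$\ind(f)=v(D)$. For $0\leq i<\deg P$, set
\[
\alpha_i(P)=\max\{w_P(g)\mid g\in K[Y]\text{ monic of degree }i\},\qquad
\vol(P)=\sum_i\alpha_i(P).
\]
The maximum exists because these $g$ form a closed set not containing $0$.
Multiplication by $Y$ shows that $0=\alpha_0\leq\alpha_1\leq\dots$.

\begin{lemma}\label{lem:vol}
\begin{enumerate}
\item Monic polynomials $g_i$ of degree $i$, $0\leq i<\deg P$, are orthogonal
for $w_P$ iff $w_P(g_i)=\alpha_i$ for all $i$. In this case the
$g_i/\pi^{\lfloor\alpha_i\rfloor}$ form an integral basis over $\OO$. In
particular, $\ind(P)=\sum_i\lfloor\alpha_i\rfloor$.
\item If $P=P'P''$, then $\vol(P)=\vol(P')+\vol(P'')+v(\Res(P',P''))$, and the
same formula holds for $\ind$.
\end{enumerate}
\end{lemma}

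\begin{proof}
(1) Orthogonality implies $w_P(g_i+\sum_{j<i}c_jg_j)\leq w_P(g_i)$. Conversely,
if all $g_i$ are optimal and $g=\sum_{j\leq i}c_jg_j$, then
$w_P(g)\leq w_P(c_ig_i)$, and we apply induction to $g-c_ig_i$. The rest is clear.

(2) Let $(b_i)$ be orthogonal, with determinant $\Delta$ relative to the powers of
$Y$. Expanding the determinant of a base change shows that
$\sum w_P(b_i)-v(\Delta)$ does not depend on the orthogonal basis. So it equals
$\vol(P)$. Both formulas follow, since the Chinese remainder map has determinant
$\pm\Res(P',P'')$.
\end{proof}

\section{Key Polynomials and Hensel Lifting}\label{sec:stages}

\subsection{Stages}
A norm $\mu$ on $K[Y]$ with $\mu(1)=0$ and $\mu(gg')\geq\mu(g)+\mu(g')$ has a
graded algebra $\gr\mu=\bigoplus_t\{\mu\geq t\}/\{\mu>t\}$. We write
$\ini_\mu g$ for the initial form of $g$, and use the word \emph{grade} for this
grading. We construct inductively a class of such norms, called \emph{stages}.
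Each stage comes with a monic $\phi\in\OO[Y]$ of degree $m$ and a \emph{slope}
$\gamma=\mu(\phi)\geq0$, and has the following properties.
\begin{enumerate}
\item[(S1)] If $\deg a_i<m$ for all $i$, then
$\mu(\sum a_i\phi^i)=\min_i(\mu(a_i)+i\gamma)$.
\item[(S2)] The initial forms of the polynomials of degree $<m$ span a subalgebra
$G$, so that $\gr\mu=G[T]$ with $T=\ini_\mu\phi$. Moreover,
$G=\kappa[u,u^{-1}]$, where $\kappa$ is a reduced finite $\Bbbk$-algebra of grade
$0$, and $u$ has grade $1/e$ for an integer $e\leq m$.
\end{enumerate}
The first stage is the Gauss norm $\mu_0$, with $\phi=Y$ and $\gamma=0$.

We call $P\in K[Y]$ \emph{$\mu$-monic} if, for some $j$, it is monic of degree
$jm$ and $\mu(P)=j\gamma$. Then $\ini_\mu P$ is monic of degree $j$ in $T$. Every
monic homogeneous element of $G[T]$ lifts to a $\mu$-monic polynomial.

\begin{lemma}\label{lem:div}
Let $P$ be $\mu$-monic with initial form $\Psi$.
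\begin{enumerate}
\item If $g=QP+r$ with $\deg r<\deg P$, then
$\mu(g)=\min\{\mu(Q)+\mu(P),\mu(r)\}$. Hence $g\mapsto\mu(r)$ is a norm on
$K[Y]/\langle P\rangle$ with graded algebra $G[T]/\langle\Psi\rangle$.
\item If $P(\theta)=0$, then $v(g(\theta))\geq\mu(g)$ for all $g$. Equality holds
if $\ini_\mu g$ is invertible modulo $\Psi$.
\item If $G[T]/\langle\Psi\rangle$ is reduced, then $P$ is square-free, and the
norm in (1) is $w_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\Psi$ is monic, $\Psi\ini_\mu Q$ is non-zero for $Q\neq0$, and its degree
in $T$ exceeds that of $\ini_\mu r$. So there is no cancellation.

(2) Evaluation at $\theta$ is continuous on $K[Y]/\langle P\rangle$. So
$Nv(g(\theta))\geq N\mu(g)-C$ for all $N$, with a constant $C$. For the equality,
apply the inequality also to a $g'$ with $\mu(g')=-\mu(g)$ and
$\mu((gg'-1)\bmod P)>0$.

(3) The norm is power-multiplicative, so $K[Y]/\langle P\rangle$ is reduced. Two
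power-multiplicative norms with bounded difference are equal.
\end{proof}

\begin{definition}
A \emph{key} for $\mu$ is a non-constant $\mu$-monic polynomial whose initial
form $\psi$ satisfies: $G^+=G[T]/\langle\psi\rangle$ is reduced, and either
$\psi=T$ or $\psi(0)$ is a unit.
\end{definition}

Let $\hat e$ be the least positive integer with $\hat e\gamma\in\frac1e\Z$, and
let $c\in G$ be a unit of grade $\hat e\gamma$. If $\psi\neq T$, then
\begin{equation}\label{eq:rho}
\psi=c^s\rho(T^{\hat e}/c),\qquad \rho\in\kappa[Z]\text{ monic of degree }s,
\qquad\deg\psi=s\hat e.
\end{equation}
Since $T$ is a unit in $G^+$, this algebra has the shape required in (S2), with
$\kappa[Z]/\langle\rho\rangle$ and $e\hat e$ in place of $\kappa$ and $e$. If
$\psi=T$, then $G^+=G$.

\begin{lemma}[Augmentation]\label{lem:aug}
Let $\chi$ be a key for $\mu$, and let $\gamma^+>\mu(\chi)$ be rational. Define
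$\mu^+=[\mu;\chi,\gamma^+]$ on $\chi$-adic expansions by
$\mu^+(\sum a_i\chi^i)=\min_i(\mu(a_i)+i\gamma^+)$. Then $\mu^+$ satisfies (S1)
and (S2) with $\gr\mu^+=G^+[T^+]$. We have $\mu^+\geq\mu$, and the induced map
$\gr\mu\to\gr\mu^+$ is the projection $G[T]\to G^+$. The norm $\mu^+$ does not
change if we add to $\chi$ a polynomial $b$ of smaller degree with
$\mu(b)\geq\gamma^+$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:div}, $\mu(\sum a_i\chi^i)=\min_i(\mu(a_i)+i\mu(\chi))$. If
$a,a'$ have degree $<\deg\chi$ and $aa'=c_0+c_1\chi$, then
$\mu(c_0)\geq\mu(a)+\mu(a')$ and $\mu(c_1)+\gamma^+>\mu(a)+\mu(a')$. This gives
all claims but the last. For the last, the two norms agree in degree $<\deg\chi$,
and each takes a value $\geq\gamma^+$ on the key of the other. So each is at
least as large as the other.
\end{proof}

The stages are the norms obtained from $\mu_0$ by repeated augmentation. The next
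lemma shows that keys do lie in $\OO[Y]$, and it controls all truncations below.

\begin{lemma}\label{lem:size}
Let $\mu$ be a stage.
\begin{enumerate}
\item If $\deg g<jm$, then $\mu_0(g)\leq\mu(g)\leq\mu_0(g)+j\gamma$. All
$\mu$-monic polynomials lie in $\OO[Y]$.
\item If $\gamma>0$, then $\hat e\gamma\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j=1$, use induction on the number of augmentations. The general case
follows from (S1), as $\phi$-adic expansion preserves $\mu_0$. The lower
$\phi$-adic coefficients of a $\mu$-monic polynomial have $\mu\geq\gamma$, hence
$\mu_0\geq0$.

(2) This is clear if $e=1$. Otherwise an earlier stage with positive slope was
augmented along a key with $\psi\neq T$. By induction and \eqref{eq:rho}, that key
had value $\geq1$, so $\gamma>1$.
\end{proof}

\subsection{Hensel's Lemma}
Versions of the following lemma for valuations are due to \citet{GNP},
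\citet{CRV}, and \citet{PW22}.

\begin{lemma}\label{lem:hensel}
Let $\mu$ be a stage with $e\hat e\leq n$, and let $F\in\OO[Y]$ be monic. Suppose
that $\ini_\mu F=\psi^j\Theta$, where $\psi$ is monic and homogeneous and $\Theta$
is invertible modulo $\psi$. Then $F$ has a unique $\mu$-monic factor $P$ with
initial form $\psi^j$. Given lifts of $\psi$ and of $\Theta^{-1}\bmod\psi$, we can
compute $P\bmod\pi^N$ at cost $\sO((N+\mu(F)+1)\deg F)$, without further
inversions.
\end{lemma}

\begin{proof}
Start with a lift $P$ of $\psi^j$, divide $F=QP+r$, and put $a=\mu(P)$,
$b=\mu(F)-a$. After $O(\log j)$ steps $W\mapsto W(2-WQ)\bmod P$, applied to the
given inverse, we have
\[
\mu(W)\geq-b,\qquad\mu(r)\geq a+b+\varepsilon,\qquad
\mu((1-WQ)\bmod P)\geq\varepsilon
\]
with $\varepsilon=1/n$. We show how to double $\varepsilon$. Let
$\Delta=Wr\bmod P$ and $P^+=P+\Delta$, so $\mu(\Delta)\geq a+\varepsilon$. Divide
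$r-Q\Delta=sP+r'$. Then $\mu(s)\geq b+\varepsilon$. Also
$r'\equiv r(1-WQ)\bmod P$, so $\mu(r')\geq a+b+2\varepsilon$. From
\[
F=(Q+s)P^++r'-s\Delta
\]
we see that the new remainder has value $\geq a+b+2\varepsilon$, and that the new
quotient $Q^+$ satisfies $\mu(Q^+-Q)\geq b+\varepsilon$. Hence
$\mu((1-WQ^+)\bmod P^+)\geq\varepsilon$, and $W^+=W(2-WQ^+)\bmod P^+$ achieves
$2\varepsilon$.

The iteration converges to a factor as required. By Lemma \ref{lem:size}, we may
stop when $\varepsilon\geq N$, and $O(N+\mu(F)+1)$ digits suffice throughout. If
$\tilde P$ is a second such factor, then $F/\tilde P$ has initial form $\Theta$.
By Lemma \ref{lem:div}(2), it is coprime to $P$, so $P=\tilde P$.
\end{proof}

\section{Integral Bases From Trees of Keys}\label{sec:trees}

Let $F\in\OO[Y]$ be monic and square-free with $2\leq\deg F\leq n$.

\begin{definition}
A \emph{tree} for $F$ is a finite rooted tree whose nodes $x$ carry a monic
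polynomial $\phi_x$ of degree $m_x$ and a monic factor $P_x$ of $F$ of degree
$\ell_xm_x$. An \emph{inner} node, that is, a node with children, also carries a
stage $\mu_x$ with polynomial $\phi_x$ and slope $\gamma_x$. The root is inner and
carries $\mu_0$ and $F$. For the children $y$ of an inner node $x$, we require:
\begin{enumerate}
\item[(T1)] $\phi_y$ is a key for $\mu_x$, say with initial form $\psi_y$ of degree
$d_y$. If $y$ is inner, then $\mu_y=[\mu_x;\phi_y,\gamma_y]$.
\item[(T2)] The $\psi_y$ are pairwise comaximal, $P_x=\prod_yP_y$, and $P_y$ is
$\mu_x$-monic with initial form $\psi_y^{\ell_y}$.
\item[(T3)] If $x$ is not the root, then $\ell_y<\ell_x$.
\end{enumerate}
A \emph{leaf} is a node with $\ell_x=1$. The tree is \emph{complete} if all other
nodes are inner.
\end{definition}

The $P_x$ are not stored. For a node $x$ other than the root, we write $\mu_-$ for
the stage of its parent, and set
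\[
\gamma_x^0=\mu_-(\phi_x),\qquad G_x=\gr\mu_-/\langle\psi_x\rangle,\qquad
Q_x=F/P_x.
\]
For the root, $\gamma^0_x=0$ and $G_x=\gr K$. We write $\kappa_x$, $e_x$ for the
data of $G_x$ in (S2). A non-root inner node has a child with $\psi_y\neq T$, so
all stages of a tree satisfy $e\hat e\leq n$.

\begin{lemma}\label{lem:tree}
Let $x$ be a node other than the root.
\begin{enumerate}
\item If $z$ lies in the subtree of $x$, then $\phi_z$ and $P_z$ are $\mu_-$-monic,
and their initial forms are powers of $\psi_x$.
\item The initial form $\ini_{\mu_-}Q_x$ is a unit in $G_x$. Hence $P_x$ is the
factor of $F$ given by Lemma \ref{lem:hensel}, and
$v(\Res(P_x,Q_x))=\mu_-(Q_x)\deg P_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\phi_x^j+\sum_{i<j}a_i\phi_x^i$ is $\mu_x$-monic, then
$\mu_-(a_i)\geq(j-i)\gamma_x>(j-i)\gamma_x^0$. So it is $\mu_-$-monic with initial
form $\psi_x^j$. Now use induction.

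(2) $Q_x$ is the product of the parent's cofactor and the $P_y$ of the siblings $y$
of $x$. The former is a unit by induction and Lemma \ref{lem:aug}, the latter by
(T2). For the resultant, use Lemma \ref{lem:div}(2).
\end{proof}

The \emph{frame} of $x$ consists of the proper ancestors of $x$ at which the
degree increases on the way to $x$. There are $r\leq\log_2m_x$ of them. Denote
their keys and slopes by $\phi_j$, $\gamma_j$ for $0\leq j<r$, and the factors by
which the degree increases by $d_j$. By (S1), the \emph{frame monomials}
$\prod_j\phi_j^{i_j}$, $0\leq i_j<d_j$, form a $\mu_-$-orthogonal basis of the
polynomials of degree $<m_x$. Their initial forms are units of $G_x$. Multiplying
by powers of $\pi$, we get a unit of every grade in $\frac1{e_x}\Z$.

\begin{proposition}\label{prop:merge}
Given a complete tree, the following recursion finds the $\alpha_i(F)$ and monic
polynomials $g_i$ of degree $i$ with $w_F(g_i)=\alpha_i(F)$. Each $g_i$ is a
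product of keys of inner nodes and of factors $P_x$ at distinct leaves.
\end{proposition}

\begin{proof}
Let $V_x$ be the sum of the values of the frame monomials of $x$, with $V_x=0$ for
the root. For each node, we construct such products $g_{x,i}$ from its subtree, of
degree $im_x$ for $0\leq i\leq\ell_x$, and numbers $\beta_{x,i}$. They will satisfy
$g_{x,\ell_x}=P_x$, $\beta_{x,\ell_x}=\infty$, and
\begin{equation}\label{eq:merge}
w_{P_x}(g_{x,i})\geq\beta_{x,i},\qquad
\vol(P_x)=m_x\sum_{i<\ell_x}\beta_{x,i}+\ell_xV_x.
\end{equation}
Multiplying the $g_{x,i}$ by the frame monomials and comparing with the definition
of $\vol$, we see that \eqref{eq:merge} forces
$w_{P_x}(g_{x,i})=\beta_{x,i}=\alpha_{im_x}(P_x)$. At the root, this is the claim.

For a leaf, take $g_{x,0}=1$ and $\beta_{x,0}=0$. Then \eqref{eq:merge} holds by
Lemmas \ref{lem:div}(3) and \ref{lem:vol}(1).

Let $x$ be inner, with data $\phi,m,\gamma,\ell$. For a child $y$, put
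$n_y=\ell_yd_y$. For $0\leq t\leq n_y$, write $t=id_y+j$ with $0\leq j<d_y$, and set
\[
\tilde g_{y,t}=g_{y,i}\,\phi^j,\qquad \xi_{y,t}=\beta_{y,i}-id_y\gamma.
\]
By Lemmas \ref{lem:div}(2) and \ref{lem:tree}(1), $\tilde g_{y,t}$ has valuation at
least $t\gamma$ at all roots of $P_x$, and at least $t\gamma+\xi_{y,t}$ at the
roots of $P_y$. Start with $t_y=0$ for all $y$. When $\sum_yt_y=i$, set
\[
g_{x,i}=\prod_y\tilde g_{y,t_y},\qquad\beta_{x,i}=i\gamma+\min_y\xi_{y,t_y},
\]
and then increase by one an index $t_y$ at which the minimum is attained. The
inequality in \eqref{eq:merge} is clear. Each finite $\xi_{y,t}$ is used exactly
once, so
\[
\sum_{i<\ell}\beta_{x,i}=\binom\ell2\gamma+\sum_y\Big(d_y\sum_{i<\ell_y}\beta_{y,i}
-d_y^2\binom{\ell_y}2\gamma\Big).
\]
We have $V_y=d_yV_x+m\binom{d_y}2\gamma$,
$d_y^2\binom{\ell_y}2+\ell_y\binom{d_y}2=\binom{n_y}2$, and $\ell=\sum n_y$. With
\eqref{eq:merge} for the children, this gives
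\[
m\sum_{i<\ell}\beta_{x,i}+\ell V_x=\sum_y\vol(P_y)+m\gamma\sum_{y<y'}n_yn_{y'}.
\]
By Lemma \ref{lem:div}(2), $v(\Res(P_y,P_{y'}))=m\gamma n_yn_{y'}$. So the right
hand side is $\vol(P_x)$ by Lemma \ref{lem:vol}(2).
\end{proof}

\section{Computing in the Graded Algebras}\label{sec:arith}

The algebra $\kappa_x$ may have zero-divisors, so an inversion may \emph{fail}. A
failure at $x$ returns a non-root node $z$ on the path from the root to $x$, a
factorization $\psi_z=\psi'\psi''$ into comaximal monic homogeneous polynomials of
positive degree, and a B\'ezout identity for $\psi',\psi''$. \emph{From now on,
each computation at a node either succeeds or fails within the stated cost.}

\begin{lemma}\label{lem:arith}
Let $B=m_x(\gamma_x^0+1)$. Ring operations, zero tests, and inversions of non-zero
homogeneous elements of $G_x$ cost $\sO(B)$. If
$0<p=\operatorname{char}\Bbbk\leq n$, then a $p$th root in $\kappa_x$ costs
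$\sO(pB)$.
\end{lemma}

\begin{proof}
We represent a homogeneous element by a polynomial of degree $<m_x$. By Lemma
\ref{lem:size}, $O(\gamma_x^0+1)$ digits per coefficient suffice. We multiply modulo
$\phi_x$, and we test for zero by expanding successively along the frame. This
costs $\sO(B)$.

For an inversion, we multiply by a frame monomial and a power of $\pi$ to reach
grade $0$. The frame gives a tower $\Bbbk=\kappa_0\subset\dots\subset\kappa_r=\kappa_x$,
where $\kappa_{j+1}=\kappa_j[Z]/\langle\rho_j\rangle$ and $s_j=\deg\rho_j$ as in
\eqref{eq:rho}. Let $m_{j+1}=d_0\cdots d_j$, $B_0=1$, and
$B_{j+1}=m_{j+1}(d_j\gamma_j+1)$. Ring operations in $\kappa_j$ cost $\sO(B_j)$.
Writing an element of $\kappa_{j+1}$ as a polynomial in $Z$, or the reverse, costs
$\sO(B_{j+1})$, once the unit $c$ of \eqref{eq:rho} has been inverted. We do this
in advance, level by level.

To invert $a\in\kappa_{j+1}$, run the Euclidean algorithm on $\rho_j$ and $a$. If
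$\gamma_j=0$, then $\kappa_j=\Bbbk$, and its fast version costs $\sO(B_{j+1})$.
Otherwise use the classical version, which needs at most $s_j$ inversions and
$O(s_j^2)$ ring operations in $\kappa_j$. By Lemma \ref{lem:size}(2),
$s_j\leq d_j\gamma_j$, so $s_j^2B_j\leq2B_{j+1}$. The cost $I_j$ of an inversion in
$\kappa_j$ therefore satisfies
\[
I_{j+1}\leq s_jI_j+\sO(B_{j+1}).
\]
Since $s_j\leq d_j$ and $B_j/m_j\leq B/m_x$, we get $I_r=\sO(B)$. A non-trivial gcd
gives a factorization of $\rho_j$, whose factors are comaximal because
$\kappa_{j+1}$ is reduced. One more run of the Euclidean algorithm gives the
B\'ezout identity, or else a failure at a lower level, which we return instead.

For roots, let $\Ca(\sum c_iZ^i)=\sum c_{pi+p-1}^{1/p}Z^i$ be the Cartier operator
on $\kappa_j[Z]$, and let $\dot\rho$ be the derivative of $\rho=\rho_j$. We have
$\Ca(g^pg')=g\,\Ca(g')$ and, classically, $\Ca(\dot\rho\rho^{p-1})=\dot\rho$. So
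$a\equiv b^p\bmod\rho$ implies
\[
\Ca\big((a\dot\rho\bmod\rho)\,\rho^{p-1}\big)\equiv b\dot\rho\mod\rho,
\]
where $\dot\rho$ is a unit modulo $\rho$. Thus a root in $\kappa_{j+1}$ needs $s_j$
roots in $\kappa_j$ and further cost $\sO(pB_{j+1})$. If $R=k[X]$, the same formula
with $\rho=\pi$ gives roots in $\Bbbk$ at cost $\sO(p)$. If $R=\Z$, these are
trivial. We conclude as before.
\end{proof}

\begin{corollary}\label{cor:dec}
Let $\mu$ be a stage with polynomial $\phi_x$, slope $\gamma$, and graded algebra
$G_x[T]$. Let $P$ be $\mu$-monic of degree $\ell m_x\leq n$. At cost
$\sO(n(\ell\gamma+1))$, we can write $\ini_\mu P=\prod_y\psi_y^{\ell_y}$ with
pairwise comaximal initial forms $\psi_y$ of keys, and compute such keys.
\end{corollary}

\begin{proof}
Split off the largest power of $T$, invert the lowest non-zero coefficient, and
dehomogenize as in \eqref{eq:rho}. Over a perfect field, the square-free
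decomposition in degree $s$ needs $\sO(s)$ field operations and, in characteristic
$p$, $O(s/p)$ roots (see \citet{Lecerf08}). Run this algorithm over $\kappa_x$,
inverting each element which a test finds to be non-zero. Unless this fails, the
run is valid over every residue field of $\kappa_x$.
\end{proof}

\section{Finding Optimal Keys}\label{sec:optimal}

Fix a non-root node $x$ with $\ell_x\geq2$. We drop the index $x$, and write $\nu$
for the restriction of $\mu_-$ to polynomials of degree $<m$.

\subsection{Slopes}
Call $\chi$ \emph{admissible} if it is monic of degree $m$ and
$\nu(\chi-\phi)>\gamma^0$, that is, if it is a key with initial form $\psi$. Expand
$P=\chi^\ell+\sum_{i<\ell}a_i\chi^i$, and set
\[
\lambda(\chi)=\min_{i<\ell}\frac{\nu(a_i)}{\ell-i}.
\]
By (T2), $\lambda(\chi)>\gamma^0$. This is the largest $\gamma$ for which $P$ is
$[\mu_-;\chi,\gamma]$-monic. Its denominator is at most $n$, and
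$\lambda(\chi)\leq w_P(\chi)\leq\alpha_m(P)$. So $\lambda$ attains a maximum
$\gamma^*$, say at $\phi^*$.

\begin{lemma}\label{lem:slope}
Let $\chi$ be admissible, $b=\phi^*-\chi$, $\gamma=\lambda(\chi)$, and
$\mu=[\mu_-;\chi,\gamma]$. Then $\gamma=\min\{\gamma^*,\nu(b)\}$. We have
$\gamma<\gamma^*$ iff $\ini_\mu P=(T+\ini b_1)^\ell$ for some $b_1$ of degree $<m$.
In this case, $\gamma\in\frac1e\Z$, $\gamma\geq1$, and $\lambda(\chi+b_1)>\gamma$.
\end{lemma}

\begin{proof}
We use the last claim of Lemma \ref{lem:aug}. If $\nu(b)\geq\gamma^*$, it gives
$\gamma=\gamma^*$. If $\nu(b)<\gamma^*$, then $[\mu_-;\chi,\nu(b)]$ equals
$[\mu_-;\phi^*,\nu(b)]$, and for this norm $P$ has initial form $(T+\ini b)^\ell$.
The constant term is non-zero since $G$ is reduced. So
$\gamma=\nu(b)\in\frac1e\Z$, and $\gamma\geq1$ by Lemma \ref{lem:size}(2).
Conversely, $\ini_\mu P=(T+\ini b_1)^\ell$ means that $\lambda(\chi+b_1)>\gamma$.
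\end{proof}

By (T3), an inner node thus has slope $\gamma^*$. We call $x$ \emph{deep} if
$\gamma^*\geq1$, and define its \emph{precision} as
\[
H_x=\ell\gamma^*+\mu_-(Q_x).
\]
For an inner node, this is $\mu_x(F)$. We put $H_x=\mu_-(F)$ for a leaf and
$H_x=0$ for the root. The precision does not decrease from a node to its children.

\subsection{A Newton Step}
The passage from $\chi$ to $\chi+b_1$ is the refinement step of the OM algorithm.
It may gain as little as $1/e$. To do better, let $q=q_x$ be the largest power of
$\operatorname{char}K$ dividing $\ell$, with $q=1$ if $\operatorname{char}K=0$. Put
$\sigma=v(\ell/q)\leq\log_2n$. Note that $q=1$ or $\sigma=0$.

\begin{lemma}\label{lem:newton}
In the notation of Lemma \ref{lem:slope}, let $\gamma<\gamma^*$. Then
\[
\nu\Big(\frac q\ell\,a_{\ell-q}-(b^q\bmod\chi)\Big)\geq
q\gamma+\min\{q(\gamma-\gamma^0),\,\gamma^*-\gamma\}-\sigma.
\]
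\end{lemma}

\begin{proof}
The $\phi^*$-adic expansion of $P$ shows that
$\mu(P-(\phi^*)^\ell)\geq\gamma^*+(\ell-1)\gamma$. So the coefficient of
$\chi^{\ell-q}$ in this difference has value at least $q\gamma+\gamma^*-\gamma$.
Next,
\[
(\phi^*)^\ell=(\chi^q+b^q)^{\ell/q}=\sum_i\binom{\ell/q}ib^{qi}\chi^{\ell-qi}.
\]
The term $i=0$ contributes nothing to the coefficient of $\chi^{\ell-q}$, and the
term $i=1$ contributes $\frac\ell q(b^q\bmod\chi)$. For $i\geq2$, we get an integer
multiple of the coefficient of $\chi^{q(i-1)}$ in $b^{qi}$. Since
$\mu_-(b^{qi})\geq qi\gamma$ and $\mu_-(\chi)=\gamma^0$, its value is at least
$qi\gamma-q(i-1)\gamma^0\geq q\gamma+q(\gamma-\gamma^0)$.
\end{proof}

For $q=1$, adding $a_{\ell-1}/\ell$ to $\chi$ is the Tschirnhaus transformation
underlying the approximate roots of \citet{AM}. The loss $\sigma$ is familiar from
\citet{Ax}. For $q>1$, we have to extract an approximate $q$th root.

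\subsection{Approximate Roots via the Cartier Operator}
Let $R=k[X]$ and $q=p^s>1$, where $p=\operatorname{char}k$. We use Cartier's
theorem (see \citet[Theorem 7.2]{Katz}) in the following form. On the $2$-forms of
$k(X,Y)$ over $k$, there is an additive operator $\Ca$ which satisfies
$\Ca(g^p\omega)=g\,\Ca(\omega)$, kills exact forms, and fixes all forms
$\frac{dg}g\wedge\frac{dg'}{g'}$. Write
$\Ca^s(g\,dX\wedge dY)=\Ca_q(g)\,dX\wedge dY$. Then $\Ca_q(g^qg')=g\,\Ca_q(g')$ and
\[
\Ca_q\Big(\sum c_{ij}X^iY^j\Big)=\sum c_{qi+q-1,\,qj+q-1}^{1/q}X^iY^j.
\]
In particular, $g\bmod\pi^{qN}$ determines $\Ca_q(g)\bmod\pi^N$. Formula
\eqref{eq:SV} below is a variant of the formula of \citet{SV} for the Cartier
operator on a plane curve.

\begin{proposition}\label{prop:root}
Let $\chi\in k[X][Y]$ be admissible, and let $L=k(X)[Y]/\langle\chi\rangle$. There is
a map $S:L\to L$ such that
\[
\nu(S(a)-b)\geq\tfrac1q\,\nu(a-b^q)\quad\text{for all }a\in L,\
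b\in K[Y]/\langle\chi\rangle.
\]
If $a\in k[X][Y]$ has degree $<m$ and $N\geq\gamma^0+1$, then $S(a)\bmod\pi^N$ can be
computed at cost $\sO(q^2mN)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:div}(3), $\chi$ is square-free and $\nu=w_\chi$. So $L$ is a
product of function fields $E$ over $k$, and $[E:E^q]=q$ because $k$ is perfect. Let
$u$ be a frame monomial times a power of $\pi$ with $\nu(u)=1/e$. At each root
$\zeta$ of $\chi$, we have $v(u(\zeta))=1/e$ by Lemma \ref{lem:div}(2), and
$K(\zeta)$ has value group $\frac1e\Z$. Hence each $a\in L$ can be written uniquely
as $a=\sum_{i<q}c_i^qu^i$ with $c_i\in L$. Set $S(a)=c_0$. The non-zero terms of
\[
a-b^q=(c_0-b)^q+\sum_{0<i<q}c_i^qu^i
\]
have distinct valuations at $\zeta$. This proves the inequality, even at each root
separately.

Let $J=u_X\chi_Y-u_Y\chi_X$, and let
\[
\omega=\frac{du}u\wedge\frac{d\chi}\chi=(u\chi)^{-q}J(u\chi)^{q-1}\,dX\wedge dY.
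\]
Then $\Ca^s(\omega)=\omega$. For $0<i<q$, we have $\Ca^s(u^i\omega)=0$, since
$u^{i'}\omega$ is exact if $p\nmid i'$. Thus $\Ca_q(u^iJ(u\chi)^{q-1})$ is $J$ for
$i=0$ and zero for $0<i<q$. As $\Ca_q(g\chi^q)=\chi\,\Ca_q(g)$, it follows that
\begin{equation}\label{eq:SV}
\Ca_q\big((aJu^{q-1}\bmod\chi)\,\chi^{q-1}\big)\equiv J\,S(a)\mod\chi.
\end{equation}

We claim that $J$ is a unit in $L$ with $\nu(J)\leq2\gamma^0+1$. The derivation
$\chi_Y\partial_X-\chi_X\partial_Y$ induces a non-zero derivation on each $E$,
because a reduced curve over a perfect field is generically smooth. Since
$E=E^p(u)$, its value $J$ at $u$ is non-zero in $E$. Now choose $a\in L$ with
$aJu^{q-1}=X^{q-1}Y^{m-1}$. The left hand side of \eqref{eq:SV} is then monic of
degree $m-1$. By Lemma \ref{lem:size}, its valuation is at most $\gamma^0$ at some
root $\zeta$. On the other hand,
\[
v\big((JS(a))(\zeta)\big)\geq v(J(\zeta))-\frac{v(J(\zeta))+q-1}q
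=\Big(1-\frac1q\Big)\big(v(J(\zeta))-1\big).
\]
As $q\geq2$, the claim follows.

To compute $S(a)$, invert the initial form of $J\bmod\chi$ by Lemma
\ref{lem:arith}, lift the inverse by Newton iteration, and use \eqref{eq:SV}. The
denominators of $u$, $J$, and $J^{-1}\bmod\chi$ divide $\pi^{O(N)}$. So we handle
polynomials of degree $O(qm)$ with $O(qN)$ digits.
\end{proof}

In all characteristics, let $b_2=S(\frac q\ell a_{\ell-q})$, where $S$ is the
identity if $q=1$. By Lemma \ref{lem:newton} and Proposition \ref{prop:root},
\begin{equation}\label{eq:gain}
\nu(b_2-b)\geq\gamma+\min\Big\{\gamma-\gamma^0,\frac{\gamma^*-\gamma}q\Big\}-\sigma.
\end{equation}
This remains true if we truncate $a_{\ell-q}$ at $2q\gamma+\sigma$ and $b_2$ at
$2\gamma$.

\subsection{Processing a Node}
Algorithm \ref{alg:node} combines the two kinds of steps. We call one pass through
its loop a \emph{round}.

\begin{algorithm}[ht]
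\caption{\texttt{ProcessNode}}\label{alg:node}
\begin{algorithmic}[1]
\REQUIRE A node $x$ without children.
\ENSURE The input of Lemma \ref{lem:hensel} for $P_x$ and, if $\ell\geq2$, children
of $x$; or a failure.
\STATE invert in $G_x$ the initial form of the coefficient of $\phi^\ell$ in $F$
\IF{$\ell=1$} \RETURN \ENDIF
\LOOP
\STATE compute $\gamma=\lambda(\phi)$, and set $\mu=[\mu_-;\phi,\gamma]$
\STATE decompose $\ini_\mu P=\prod_y\psi_y^{\ell_y}$ by Corollary \ref{cor:dec}
\IF{all $\ell_y<\ell$}
\STATE set $\mu_x=\mu$, attach the children $y$ with their keys, and \textbf{return}
\ENDIF
\STATE compute $b_1$ as in Lemma \ref{lem:slope} and $b_2$ as in \eqref{eq:gain},
for $\chi=\phi$
\STATE replace $\phi$ by an admissible member of $\{\phi+b_1,\phi+b_2\}$ with maximal
$\lambda$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:node}
Algorithm \ref{alg:node} works as specified and uses $O(H_x+1)$ digits. Its cost is
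$\sO(q_xe_x\,nH_x)$ if $x$ is deep, and $\sO(n(H_x+1))$ otherwise.
\end{proposition}

\begin{proof}
The element inverted in step 1 is the class of $\ini_{\mu_-}Q_x$. After this step,
$P$ is available to any precision by Lemma \ref{lem:hensel}. The new children
satisfy (T1)--(T3) by the same lemma, applied to $P$.

We find the values $\mu_-(F)$ and $\lambda(\chi)$ by doubling the precision until it
exceeds $\mu_-(F)$ and $\ell\lambda(\chi)$, respectively. Both are at most $H_x$. In
a round which is not the last, $\gamma\geq1$, so that $qm\leq n$ and
$q(\gamma+1)\leq2H_x$. By Corollary \ref{cor:dec} and Proposition \ref{prop:root},
each round thus costs $\sO(n(H_x+1))$.

If $x$ is not deep, there is at most one round by Lemma \ref{lem:slope}. Otherwise,
the values $\gamma$ of the rounds before the last lie in $\frac1e\Z$ and increase
strictly. So at most $4\sigma e+2$ of these rounds have a minimum smaller than
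$2\sigma$ in \eqref{eq:gain}; recall that $q=1$ if $\sigma>0$. In each of the others,
$\phi+b_2$ is admissible, and by Lemma \ref{lem:slope} the slope grows by at least
half the minimum. Then either $\gamma-\gamma^0$ is multiplied by at least $3/2$, or
$\gamma^*-\gamma$ is multiplied by at most $1-1/(2q)$. Both quantities are monotonic
and lie between $n^{-2}$ and $H_x$ before the last round. So there are
$O(\sigma e+q\log(nH_x))$ rounds.
\end{proof}

\section{The Local Algorithm}\label{sec:algo}

\subsection{Handling a Failure}
Restarting after each failure would be too expensive. Instead, we split the part
of the tree which has already been computed.

Let a failure return $z$ and $\psi_z=\psi'\psi''$, and let $\mu$ be the stage of the
parent of $z$. For each $x$ in the subtree of $z$, Lemmas \ref{lem:tree}(1) and
\ref{lem:hensel} give factorizations $\phi_x=\phi_x'\phi_x''$ and $P_x=P_x'P_x''$.
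The $\mu$-initial forms of the factors are powers of $\psi'$ and $\psi''$,
respectively. We replace the subtree by two copies. The copy $x'$ of $x$ carries
$\phi_x'$, $P_x'$, and, if $x$ is inner, the slope $\gamma_x-\mu(\phi_x'')$. The copy
$x''$ is defined symmetrically.

\begin{proposition}\label{prop:split}
The result is a tree for $F$. We have $\ell_{x'}=\ell_x$, $e_{x'}=e_x$, and
$H_{x'}\geq H_x$. If $x$ is deep, then so is $x'$. The same holds for $x''$. Computing
both copies of $x$ costs $\sO(n(H_x+1))$.
\end{proposition}

\begin{proof}
Write $\mu_-$, $\mu'_-$, $\mu''_-$ for the stages of the parents of $x$, $x'$, $x''$.
We prove the following by induction down the subtree, together with the symmetric
statements:
\begin{quote}
$\mu_-'\geq\mu_-$; $\phi_x'$ is a key for $\mu'_-$ of value
$\gamma_x^0-\mu(\phi_x'')$; $P'_x$ has initial form $\psi_{x'}^{\ell_x}$; and the
induced map $G_x\to G_{x'}\times G_{x''}$ is an isomorphism.
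\end{quote}
For $x=z$, this is the Chinese remainder theorem. Suppose that it holds for an inner
node $x$. Then $\mu_{x'}$ is a well-defined augmentation. By Lemma \ref{lem:aug}:
\begin{itemize}
\item[($*$)] A polynomial whose $\mu$-initial form is a power of $\psi''$ has the same
value under $\mu_{x'}$, and its initial form there is a unit of $G_{x'}$.
\end{itemize}
So $\mu_{x'}(\phi_x)=\gamma_x$, and the initial form of $\phi_x$ is $c'T'$ with a unit
$c'$. Together with $\mu_{x'}\geq\mu'_-\geq\mu_-$, this gives $\mu_{x'}\geq\mu_x$. The
induced map
\[
G_x[T]\longrightarrow G_{x'}[T']\times G_{x''}[T''],\qquad T\mapsto(c'T',c''T''),
\]
extends the given isomorphism, so it is an isomorphism.

Now let $g=g'g''$ be $\phi_y$ or $P_y$ for a child $y$ of $x$, say of degree $jm_x$.
The first component of $\ini_{\mu_x}g$ has degree $j$ and a unit as leading
coefficient. By ($*$), it is a unit times $\ini_{\mu_{x'}}g'$. Since
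$\deg g'=jm_{x'}$, the polynomial $g'$ is $\mu_{x'}$-monic, and its initial form is
this component, made monic. So (T1)--(T3) pass to the copies componentwise, and the
induction continues with $y$. The isomorphisms also show that $e_{x'}=e_x$.

If $\ell_x\geq2$, the same argument applies to $[\mu_-;\phi^*,\gamma_x^*]$ in place of
$\mu_x$. It shows that $\gamma_{x'}^*\geq\gamma_x^*-\mu(\phi_x'')$ and
$H_{x'}\geq H_x$. For a leaf, the latter follows from $\mu'_-\geq\mu_-$. Let $x$ be
deep. If $\mu=\mu_0$, then $\mu(\phi_x'')=0$, so $x'$ is deep. Otherwise
$\gamma^*_{x'}>\mu(\phi'_x)\geq1$ by Lemma \ref{lem:size}(2), because $\psi'(0)$ is a
unit.

Finally, it suffices to know $\phi'_x$ and $\phi''_x$ modulo $\pi^{\lfloor H_x\rfloor+1}$,
as this truncation changes neither stages nor initial forms. Lemma \ref{lem:hensel}
computes them from the B\'ezout identity within the stated cost.
\end{proof}

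\subsection{Summary of the Algorithm}
\begin{enumerate}
\item Factorize $f=f_0F$ by classical Hensel lifting, where $f_0$ collects the primary
factors of $f\bmod\pi$ at which $\OO[Y]/\langle f\rangle$ is normal. If $F=1$, return
the powers of $Y$.
\item Attach children to the root of a tree for $F$ by Corollary \ref{cor:dec}.
\item While there is an unprocessed node without children, apply Algorithm
\ref{alg:node} to it. After a failure, apply Proposition \ref{prop:split}, and regard
all childless copies as unprocessed.
\item Apply Proposition \ref{prop:merge}, and put $\eta_i=\lfloor\alpha_i(F)\rfloor$.
Return the $Y^j$, $j<\deg f_0$, and the $f_0g_i/\pi^{\eta_i}$, with numerators reduced
modulo $\pi^{\eta_i}$. If $\eta_i=0$, take a power of $Y$ instead.
\end{enumerate}
Each failure increases the number of childless nodes, which is at most $n$. So step 3
terminates with a complete tree. The output is an integral basis over $\OO$ by Lemma
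\ref{lem:vol}, since
$\OO[Y]/\langle f\rangle=\OO[Y]/\langle f_0\rangle\times\OO[Y]/\langle F\rangle$ and
the first factor is normal.

\subsection{The Cost}

\begin{lemma}\label{lem:sums}
Let $\delta=\ind(F)$. In a complete tree with $\Lambda$ leaves, we have
\[
\sum_x(H_x+1)=O((\delta+\Lambda)\log n),\qquad
\sum_{x\ \mathrm{deep}}q_xm_xH_x=\sO(\delta),
\]
and $H_x\leq4\delta+2\Lambda$ for all $x$.
\end{lemma}

\begin{proof}
If $\mathcal X$ is a set of non-root nodes, none an ancestor of another, then Lemmas
\ref{lem:vol}(2) and \ref{lem:tree}(2) give
\begin{equation}\label{eq:disjoint}
\delta\geq\sum_{x\in\mathcal X}\Big(\ind(P_x)+\tfrac12\,\mu_-(Q_x)\deg P_x\Big).
\end{equation}

Let $x$ be a leaf whose parent has slope $\gamma$. Then $H_x=d_x\gamma+\mu_-(Q_x)$. If
$d_x\geq2$, then $\alpha_{m_x-1}(P_x)\geq(d_x-1)\gamma$, so $d_x\gamma\leq2\ind(P_x)+2$.
If $d_x=1$, then $x$ has a sibling, so $\gamma\leq\mu_-(Q_x)$. By \eqref{eq:disjoint},
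the $H_x$ of the leaves add up to at most $4\delta+2\Lambda$. This also proves the last
claim. The nodes with several children can be mapped injectively to leaves below them.
A chain of nodes with one child each has length $O(\log n)$, since by (T3) the degree
at least doubles at each of its non-root nodes. The first sum follows.

Let $x$ be deep, with data $\phi,m,\ell,\gamma$. The polynomials $Y^j\phi^i$ show that
\[
\ind(P_x)\geq m\sum_{i<\ell}\lfloor i\gamma\rfloor\geq\frac{m\gamma}2\binom\ell2\geq
\frac{\ell\gamma}8\deg P_x.
\]
Fix $j\geq1$, and consider the deep nodes with $2^j\leq H_x<2^{j+1}$. Applying
\eqref{eq:disjoint} to the topmost ones, we see that their $P_x$ have at most
$8\delta/2^j$ roots altogether.

Among these nodes, take those with given values $q$ and $m$. Their root sets are
pairwise nested or disjoint, they are distinct by (T3), and their cardinalities are
multiples of $qm$. By induction on the size, such a family with a union of $M$ elements
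has at most $2M/(qm)$ members. So the sum of $q_xm_x$ over the family is at most $2M$.
There are $O(\log n)$ values of $q$, and each root occurs for $O(\log n)$ values of
$m$. Hence our nodes contribute $O(\delta\log^2n)$ to the second sum. It remains to sum
over $j$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $\delta=v(D)$. The algorithm above computes a triangular integral basis over $\OO$
at cost $\sO(n(\delta+1))$, using $O(\delta+1)$ digits.
\end{theorem}

\begin{proof}
\emph{Step 1} uses Dedekind's criterion. Let $t,t'\in R[Y]$ be monic lifts of the
radical of $f\bmod\pi$ and of its cofactor. For an irreducible factor $\varphi$ of
$f\bmod\pi$, the ring is not normal at $\langle\pi,\varphi\rangle$ iff
$f\in\langle\pi,\varphi\rangle^2$. This holds iff $\varphi$ divides both $t'$ and
$(f-tt')/\pi$ modulo $\pi$. So $F\bmod\pi$ is found at cost $\sO(n)$, and
$f_0,F\bmod\pi^N$ at cost $\sO(nN)$. Note that $\ind(F)=\delta$.

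Consider the factor of $F$ belonging to one such $\varphi$. If it has $s$ irreducible
factors over $K$, its index is at least $\max\{1,s-1\}\geq s/2$. Hence every tree for
$F$ has $\Lambda\leq2\delta$ leaves.

\emph{Steps 2 and 3.} The root costs $\sO(n)$. Every other node that is ever created is
processed at most once, possibly ending in a failure, and replaced by copies at most
once. Passing from a node to its two copies defines a forest of binary trees which end
in the nodes of the final tree. So each replaced node can be charged to one of its
iterated copies in the final tree, with no final node charged twice. By Proposition
\ref{prop:split}, this copy has the same $q$ and $e$ and at least the same precision,
and it is deep if the replaced node was. By Propositions \ref{prop:node} and
\ref{prop:split}, the total cost is
\[
\sO(n)\cdot\Big(\sum_x(H_x+1)+\sum_{x\ \mathrm{deep}}q_xe_xH_x\Big),
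\]
with both sums taken over the final tree. Since $e_x\leq m_x$, this is $\sO(n\delta)$
by Lemma \ref{lem:sums}.

\emph{Step 4.} There are $\sO(\Lambda)$ nodes, each with a list of at most $n$ numbers
$\beta_{x,i}$. So the merging costs $\sO(n\delta)$, and the factors of any one $g_i$ can
then be listed at cost $\sO(n)$.

For a leaf $x$, let $i(x)$ be the largest $i$ for which $P_x$ is not among the listed
factors of $g_i$. The indices in Proposition \ref{prop:merge} never decrease, and the
passage from $i$ to $i+1$ changes them along a single path only. So $P_x$ is listed
precisely for $i>i(x)$, and the $i(x)$ are distinct. Compute $P_x$ modulo
$\pi^{\eta_{i(x)}}$ by Lemma \ref{lem:hensel}, with the inverse stored by Algorithm
\ref{alg:node}. As $\sum_i\eta_i=\delta$, this costs $\sO(n\delta)$ for all leaves.

Now let $\eta_i\geq1$. The product of the listed $P_x$ is $F$ divided by the product of
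the other $P_x$. The latter are known modulo $\pi^{\eta_i}$, because
$\eta_i\leq\eta_{i(x)}$ for them. Keep all polynomials also modulo $\pi^{2^j}$ for all
relevant $j$. Then $f_0g_i\bmod\pi^{\eta_i}$ is obtained by product trees and one
division at cost $\sO(n\eta_i)$. The sum over $i$ is $\sO(n\delta)$.
\end{proof}

The same method removes the quadratic term from local factorization.

\begin{corollary}
The irreducible factors of $f$ over $K$ can be computed modulo $\pi^N$, $N\geq1$, at
cost $\sO(n(v(D)+N))$, plus the factorization of $f\bmod\pi$ and of one polynomial over
a finite extension of $\Bbbk$ for each inner node.
\end{corollary}

\begin{proof}
Decompose into irreducible factors whenever children are attached. Then all $\kappa_x$
are fields, so no failure occurs, and the $P_x$ at the leaves are irreducible by Lemma
\ref{lem:div}(1). The iteration in Lemma \ref{lem:hensel} uses $F$ only modulo $P^2$. So
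remainder trees allow us to run it for all leaves at once, with $O(v(D)+N)$ digits. The
irreducible factors of $f_0$ lift the primary factors of $f_0\bmod\pi$, and classical
Hensel lifting finds them.
\end{proof}

\section{From Local to Global}\label{sec:global}

It remains to treat all prime factors of $\Pi$ without knowing them.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $R=\Z$, we first split off the prime factors of $\Pi$ which are at most $n$. A sieve
and a remainder tree do this with $\sO(n+h(\Pi))$ operations. These primes and the
remaining cofactor are the initial \emph{blocks}. If $R=k[X]$, the only initial block is
$\Pi$.

Fix $N\geq1$. By Theorem \ref{thm:local}, there are bounds $\tau=\sO(nN)$ on the cost
and $CN$ on the number of digits which hold at every prime occurring in $D$ with
exponent $<N$. A block $\pi$ is a uniformizer at each of its prime factors. The local
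algorithm uses only the following operations on coefficients: ring operations, inversion
of units, division by $\pi$, tests whether $v(a)\geq j$, and, in positive
characteristic, $\partial_X$, $\Ca_q$, and the formula for $p$th roots in Lemma
\ref{lem:arith}. Valuations are found from the tests by binary search.

We run the local algorithm on the block, keeping a \emph{live} divisor $\pi'$ of $\pi$
and computing modulo powers of $\pi'$. The primes of $\pi'$ which satisfy $v(a)\geq j$,
for $a\in R$ and $j\geq1$, have the product $\gcd(a,\pi'^j)/\gcd(a,\pi'^{j-1})$. If a test
splits $\pi'$ in this way, we continue with the factor of larger height and postpone the
other one. Each operation on $M$ digits takes $\sO(Mh(\pi))$ operations, and the run is a
valid run of the local algorithm at every live prime. We stop it if it exceeds one of the
two bounds. So it takes $\sO(nNh(\pi))$ operations.

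The postponed factors are pairwise coprime and have height at most $h(\pi)/2$. We treat
them as new blocks. There are thus logarithmically many generations of blocks, and in
each generation we reduce $f$ modulo the $CN$th powers of the blocks by remainder trees.
If $\Pi_N$ is the product of the blocks we started from, the total is
$\sO(n(h(f)+Nh(\Pi_N)))$ operations.

Do this for $N=1,2,4,\dots$, each time retaining only the live divisors of the runs which
were stopped. Then $\Pi_1=\Pi$, and $\Pi_{2N}^N$ divides $D$. So there are
$O(\log(h(D)+2))$ values of $N$, and each of them stays within the bound of the theorem.

We end up with pairwise coprime divisors $\pi_s$ of $\Pi$ with product $\Pi$. For each of
them, we have exponents $\eta_{s,i}$ and numerators of degree $i$ modulo
$\pi_s^{\eta_{s,i}}$. Put $a_i=\prod_s\pi_s^{\eta_{s,i}}$. If $a_i\neq1$, glue the
numerators to a monic $g_i$ by the Chinese remainder theorem, using $\sO(n\,h(a_i))$
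operations. These add up to $\sO(n\,h(D))$. The $g_i(y)/a_i$ form a basis of
$\overline A$ at every prime of $R$, hence over $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curves}]
The discriminant of $f$ has degree at most $2n\deg_Xf$. It can be computed with
$\sO(n^2(\deg_Xf+1))$ operations (see \citet{Lecerf19}). Apply Theorem \ref{thm:main}
with $\Pi$ its radical.
\end{proof}

\begin{remark}
Optimality refers to the dense representation of Remark \ref{rem:size}. We do not bound
the cost of passing to the Hermite normal form. Nor do we obtain an irreducibility test
of cost $\sO(n+v(D))$ under wild ramification, since a single node may need about
$q+\sigma e$ rounds.
\end{remark}

\end{document}
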